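# A quadratic conductor formula for arbitrary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levine, Pepin Lehalleur and Srinivas computed the change of the quadratic Euler characteristic when a hypersurface degenerates to a cone. They conjectured a formula for quasi-homogeneous singularities and asked for one valid for all isolated singularities. We prove a formula for arbitrary singularities, isolated or not. It is unconditional in characteristic zero. In odd characteristic it needs a resolution but allows wild ramification. We deduce that the conjecture is false in general, and that it holds in every characteristic other than 2 when the weights are pairwise coprime and divide the degree.

## 1. Introduction

### Setting

Let $k$ be a perfect field of characteristic $p\ne2$, possibly $p=0$. In $GW(k)$ write $1=\langle1\rangle$ and $H=1+\langle-1\rangle$. Let $\chi_c:K_0(\mathrm{Var}_k)\to GW(k)$ be the compactly supported quadratic Euler characteristic, written $\chi$ for smooth proper schemes. It is compatible with traces along finite field extensions [Az1, §2].

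Let $C$ be a smooth curve and $t:C\to\mathbb A^1$ an étale function with a single zero $o\in C(k)$. Put $K=k(C)$. Let $\phi:X\to C$ be proper and flat, and smooth over $C\setminus o$, with $X$ smooth over $k$ of pure dimension $d=n+1$. Put $f=t\circ\phi$, $X_0=\phi^{-1}(o)$, and
$$\Delta=\operatorname{sp}_t\chi(X_K)-\chi_c(X_0)\in GW(k),\qquad\text{where }\operatorname{sp}_t\langle ut^j\rangle=\langle u(o)\rangle\text{ for units }u.$$

For a 1-form $\alpha$ with proper zero locus on a smooth $k$-scheme, let $\operatorname{ind}(\alpha)\in GW(k)$ be the degree of its localized Euler class (§2). Put $\mu=\operatorname{ind}(df)$. If the critical points are isolated, then $\mu=\sum_x\operatorname{Tr}_{k(x)/k}\mu_x$, where $\mu_x$ is the Scheja–Storch form on the Jacobian algebra at $x$ [KW, BW].

Let $a=(a_1,\dots,a_d)$ be positive weights with gcd 1. A critical point has *type* $(a;e)$ if, in some formal coordinates over $\bar k$,
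$$f=F+(\text{terms of weight}>e),$$
where $F$ is weighted homogeneous of degree $e$ with an isolated critical point. This includes all isolated quasi-homogeneous singularities of $X_0$ with $e\neq0$ in $k$.

### Known results

Levine, Pepin Lehalleur and Srinivas [LPS] expressed $\chi$ of a smooth hypersurface of degree prime to $p$ through its Jacobian ring. For the cone degenerations $F=tz^e$ with smooth generic fibre, they deduced
$$\Delta=\sum_x\operatorname{Tr}_{k(x)/k}\Big(\langle e\,a_1\cdots a_d\rangle-1+(-\langle e\rangle)^n\mu_x\Big).\tag{1}$$
Here $(a;e)$ is the type of $x$. They conjectured (1) for all degenerations with quasi-homogeneous singularities whose degrees, weights and residue degrees are prime to $p$ [LPS, §5]. (I read the printed condition $\operatorname{lcm}(a)=1$ as $\gcd(a)=1$. The literal reading is covered by Theorem B(1).) They also asked for a formula for arbitrary isolated singularities, for an explanation of the correction terms, and for a quadratic Swan conductor.

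The best later result I know is Azouri's [Az1], surveyed in [Az2]. It proves (1) in characteristic zero, for points of type $(a;e)$ whose weights are pairwise coprime and divide $e$, under smoothness assumptions on $F$. Jin and Yang [JY] define a quadratic Artin conductor for motivic spectra, in the different setting of a Grothendieck–Ogg–Shafarevich formula.

### New results

A *log resolution* is a projective birational morphism $\pi:Y\to X$ that is an isomorphism over $X\setminus X_0$, such that $Y$ is smooth and the divisor $Y_0=\sum N_iE_i$ of $g=f\circ\pi$ has simple normal crossings support. If $p>0$, we also require that $\pi$ be an isomorphism outside a finite subset of $X$, or that $X$ have a smooth compactification.

Log resolutions always exist if $p=0$. For isolated critical points and $n\le2$ they exist in every characteristic [CJS].

Put $E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$. For an integer $N$ put
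$$\langle\!\langle N\rangle\!\rangle=1-\langle N\rangle\ \text{ if }N\ne0\text{ in }k,\qquad \langle\!\langle N\rangle\!\rangle=1\ \text{ if }N=0\text{ in }k.$$
The form $dg/g$ is regular away from the $E_i$ with $N_i\ne0$ in $k$, and its zero locus there is proper (§4). Put $w=\operatorname{ind}(-dg/g)$. In the *tame* case, where every $N_i$ is nonzero in $k$, there are no zeros and $w=0$.

**Theorem A.** *For every log resolution,*
$$\boxed{\ \Delta=(-1)^n\mu-\varepsilon,\qquad \varepsilon=\sum_{I\ne\emptyset}\chi_c(E_I^\circ)\prod_{i\in I}\langle\!\langle N_i\rangle\!\rangle+(-1)^nw.\ }$$
*In particular, $\varepsilon$ does not depend on the resolution.*

Thus $\Delta=(-1)^n\mu$ if $Y_0$ is reduced. In the tame case $4\varepsilon=0$, because each $N_i$ is a sum of four squares and hence $4\langle N_i\rangle=4$. For isolated critical points, Deligne's formula [SGA7, XVI] shows that the rank of $\varepsilon$ is the alternating sum of the Swan conductors of the cohomology of $X_{\bar K}$. So $\varepsilon$ is a quadratic refinement of the Swan conductor, and it can be nonzero even in characteristic zero.

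**Theorem B.**

1. *Suppose each critical point has a type $(a;e)$ in which $e\ne0$ in $k$ and the weights are pairwise coprime divisors of $e$. Then (1) holds, in every characteristic $p\ne2$.*
2. *For each $m\in\mathbb Q^\times$ there is a degeneration of cubic surfaces over $\mathbb Q$ whose only critical point is $x^2-my^2+z^3$, with*
$$\mu=H,\qquad \Delta=H+\langle6m\rangle-\langle2m\rangle.$$
*Here $\Delta$ takes infinitely many values. Hence the conjecture is false, and no formula involving only the weights, the degree and $\mu_x$ can replace it.*

The method also gives the following formula. Its last part computes $\chi$ for the hypersurface degrees excluded in [LPS].

**Theorem C.** *Let $Y$ be smooth and proper of dimension $d$. Let $\theta$ be a 1-form with logarithmic poles along a simple normal crossings divisor $D=\bigcup D_i$, with constant residues $\nu_i\in k^\times$. Put $\nu_J=\prod_{j\in J}\nu_j$ and $D_J=\bigcap_{j\in J}D_j$, with $D_\emptyset=Y$. Then*
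$$(-1)^d\operatorname{ind}(-\theta|_{Y\setminus D})=\sum_J(-1)^{|J|}\langle\nu_J\rangle\chi(D_J).$$
*In particular, if $V=\{F=0\}\subset\mathbb P^d$ is smooth of degree divisible by $p>2$, then $dF/F$ has finitely many zeros, and*
$$\chi(V)=\chi(\mathbb P^d)-(-1)^d\operatorname{ind}(-dF/F).$$

In §7 we apply Theorem A to the motivic Milnor fibre. Mixed characteristic is not treated.

The main step is to compute the limit of the graph of $\lambda\,dg/g$ as $\lambda\to0$, in the Chow–Witt group of the cotangent bundle. For ordinary cycles this limit is classical [Gi], and so is the rank of the first identity in Theorem C [Si]. The multiplicities $N_i$ are invisible in the ordinary limit, but they appear in the quadratic one.

## 2. Chow–Witt groups

Let $P$ be smooth over $k$, or a localization of such a scheme. For $Z\subset P$ closed and $L$ a line bundle, put
$$A^r_Z(P,L)=H^r_Z(P,\mathbf K^{MW}_r(L)).$$
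We use the standard formalism [Mo, Fa, Le]: pullbacks, products, localization sequences, Nisnevich excision, homotopy invariance, and proper pushforward with transversal base change. Twists matter only modulo squares. If $Z$ is proper, there is a degree map $A_Z^{\dim P}(P,\omega_P)\to GW(k)$. We also use the following facts.

**(P1)** These groups are computed by the Rost–Schmid complex. Hence multiplication by $\langle u\rangle$ on $A^r_Z$ depends only on the restriction of the unit $u$ to $Z_{\rm red}$. If $Z$ has pure codimension $r$, then $H^{r-1}_Z(P,\mathbf K^{MW}_r(L))=0$, and a class in $A^r_Z$ is determined by its restrictions near the generic points of $Z$.

**(P2)** A section $s$ of a rank $r$ bundle $\mathcal V$ has an Euler class $\operatorname{eu}(\mathcal V,s)\in A^r_{Z(s)}(P,\det\mathcal V)$, compatible with pullback. For the trivial bundle we write $\operatorname{eu}(h_1,\dots,h_r)$. Multiplying one $h_j$ by a unit $u$ multiplies this class by $\langle u\rangle$. If $s$ vanishes nowhere and $h$ is a function, then
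$$\operatorname{eu}(\mathcal V,hs)=\operatorname{eu}(h)\cdot\operatorname{eu}(\mathcal V/s,0).$$
By definition, $\operatorname{ind}(\alpha)=\deg\operatorname{eu}(\Omega,\alpha)$.

**(P3)** If $i:Z\to P$ is cut out by functions $x_1,\dots,x_r$ with independent differentials, then $i_*i^*\beta=\operatorname{eu}(x_1,\dots,x_r)\cdot\beta$. Twists are matched by $dx_1\wedge\dots\wedge dx_r\wedge-:\omega_Z\cong\omega_P|_Z$.

**(P4)** If $M$ is smooth and proper over $k$ or $K$, then $\operatorname{ind}(\alpha)=(-1)^{\dim M}\chi(M)$ for every 1-form $\alpha$ on $M$. This combines the Gauss–Bonnet theorem [LR, DJK] with the formula for the Euler class of a dual bundle [Le]. If $\dim M$ is odd, then $\chi(M)\in\mathbb ZH$ [LR, Le].

Let $S=\operatorname{Spec}\mathcal O_{C,o}$. We use $S$ as an independent parameter space and write $\lambda$ for the function $t$ on it.

**Lemma 1.** *For $P$ smooth over $S$ and $Z\subset P$ closed, there are homomorphisms $\operatorname{sp}:A^r_{Z_K}(P_K,L)\to A^r_{Z_k}(P_k,L)$ with the following properties.*

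(a) *They commute with pullback along morphisms of smooth $S$-schemes.*

(b) *$\operatorname{sp}(\langle\lambda\rangle^j\beta|_{P_K})=\beta|_{P_k}$ for $\beta\in A^r_Z(P,L)$ and all $j$.*

(c) *If $Z$ is proper over $S$, $r=\dim(P/S)$ and $L=\omega_{P/S}$, then $\deg\circ\operatorname{sp}=\operatorname{sp}_t\circ\deg$.*

*Proof.* This is the usual construction (compare [DJK]). Multiply by the symbol $[-\lambda]\in K^{MW}_1(K)$ and apply the boundary $\partial$ of the localization sequence. Then invert the purity isomorphism
$$A^r_{Z_k}(P_k,L)\cong A^{r+1}_{Z_k}(P,L)$$
whose Thom class is $\partial[-\lambda]$. Each step commutes with pullback, which gives (a).

We have $\partial([-\lambda]\beta)=\partial[-\lambda]\cdot\beta$. Also $[-\lambda]\langle\lambda\rangle=[-\lambda]$, since $[-\lambda][\lambda]=0$. This gives (b).

Proper pushforward commutes with all three steps, so (c) reduces to the case $P=S$. That case follows from (b). ∎

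## 3. The limit of the graph of a logarithmic form

Let $Y$ be smooth of dimension $d$, not necessarily proper. Let $\xi$ be the tautological section of $\Omega_Y$ on $T^*Y$. We omit pullbacks of bundles from the notation.

For a smooth closed subscheme $Z\subset Y$, let $i:T^*Y|_Z\to T^*Y$ be the inclusion, and define
$$[T_Z^*Y]=i_*\operatorname{eu}(\Omega_Z,\xi|_Z)\in A^d_{T^*_ZY}(T^*Y,\omega_Y).$$
Take étale coordinates with $Z=\{x_1=\dots=x_r=0\}$, write $\xi=\sum\xi_jdx_j$, and trivialize $\omega_Y$ by $dx_1\wedge\dots\wedge dx_d$. By (P3),
$$[T_Z^*Y]=\operatorname{eu}(x_1,\dots,x_r,\xi_{r+1},\dots,\xi_d).\tag{2}$$

View a 1-form $\alpha$ as a section $Y\to T^*Y$. Then $\alpha^*[T^*_YY]=\operatorname{eu}(\Omega_Y,\alpha)$. If $Z$ is proper, transversal base change and (P4) give
$$\deg\alpha^*[T_Z^*Y]=\operatorname{ind}(\alpha|_Z)=(-1)^{\dim Z}\chi(Z).\tag{3}$$

Now let $D$ and $\theta$ be as in Theorem C, still without assuming $Y$ proper. Put $U=Y\setminus D$ and $P=T^*Y\times_kS$. Let $\Lambda\subset P$ be the zero locus of $\xi-\lambda\theta$, viewed as a section of $\Omega_Y(\log D)$.

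Near a point lying on exactly $D_1,\dots,D_r$, choose coordinates with $D_j=\{x_j=0\}$ and write
$$\theta=\sum_{j\le r}u_j\frac{dx_j}{x_j}+\sum_{l>r}u_l\,dx_l,\qquad u_j|_{D_j}=\nu_j\quad(j\le r).$$
The equations of $\Lambda$ are
$$h_j=x_j\xi_j-\lambda u_j\quad(j\le r),\qquad h_l=\xi_l-\lambda u_l\quad(l>r).$$
Since $\nu_j\ne0$, the generic fibre $\Lambda_K$ lies over $U$. By excision we obtain a class
$$\gamma=\operatorname{eu}(\Omega_U,\xi-\lambda\theta)\in A^d_{\Lambda_K}(P_K,\omega_Y).$$
The equations also show that $\Lambda_k=\bigcup_JT^*_{D_J}Y$.

**Proposition 2.** $\displaystyle\operatorname{sp}\gamma=\sum_J\langle\nu_J\rangle\,[T^*_{D_J}Y]$ *in* $A^d_{\Lambda_k}(T^*Y,\omega_Y)$.

*Proof.* The set $\Lambda_k$ has pure codimension $d$ in $T^*Y$. By (P1) and Lemma 1(a), we may work in a neighbourhood in $P$ of a generic point of some $T^*_{D_J}Y$.

Say $J=\{1,\dots,r\}$. Shrink the neighbourhood so that the coordinates above are defined and $\xi_j,u_j$ are units for $j\le r$. It then meets none of the other conormal bundles. By (P2),
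$$\gamma=\operatorname{eu}(h_1/x_1,\dots,h_r/x_r,h_{r+1},\dots,h_d)=\langle x_1\cdots x_r\rangle\operatorname{eu}(h_1,\dots,h_d).$$
On $\Lambda_K$ we have $x_j=\lambda u_j/\xi_j$. So (P1) gives $\gamma=\langle\lambda\rangle^r\beta|_{P_K}$, where
$$\beta=\Big\langle\prod_{j\le r}u_j\xi_j\Big\rangle\operatorname{eu}(h_1,\dots,h_d)$$
is defined across $\lambda=0$. By Lemma 1(b),
$$\begin{aligned}\operatorname{sp}\gamma&=\Big\langle\prod_{j\le r}u_j\xi_j\Big\rangle\operatorname{eu}(x_1\xi_1,\dots,x_r\xi_r,\xi_{r+1},\dots,\xi_d)\\&=\Big\langle\prod_{j\le r}u_j\Big\rangle\operatorname{eu}(x_1,\dots,x_r,\xi_{r+1},\dots,\xi_d).\end{aligned}$$
On the support, $u_j=\nu_j$. Now apply (2). ∎

*Proof of Theorem C.* Pull back along the zero section $Y\times S\to P$. The pullback of $\gamma$ has degree $\langle\lambda\rangle^d\operatorname{ind}(-\theta|_U)$. Lemma 1, Proposition 2 and (3) give the first formula.

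If $p$ divides $e=\deg F$, the forms $d\log(F/x_i^e)$ glue to a logarithmic form on $\mathbb P^d$ with residue 1 along $V$. Its zero locus is closed in $\mathbb P^d$ and disjoint from $V$, hence finite. Apply the first formula with $D=V$. ∎

## 4. Proof of Theorem A

We first prove the formula for $Y$ and then compare $Y$ with $X$.

**Proposition 3.** $\operatorname{sp}_t\chi(X_K)-\chi_c(Y_0)=(-1)^n\operatorname{ind}(dg)-\varepsilon$.

*Proof.* Let $T$ be the set of indices $i$ with $N_i\ne0$ in $k$, and put $N_J=\prod_{j\in J}N_j$. Apply §3 to $\theta=dg/g$ and $D=\bigcup_{i\in T}E_i$. The residues are the $N_i$.

Let $W$ be the zero locus of $\theta$ as a section of $\Omega_Y(\log D)$. It is closed in $Y$, disjoint from $D$, and contained in $Y_0$. Hence it is proper, so $w$ is defined.

The subscheme $\{t=\lambda\}$ of $C\times_kS$ is étale over $S$. It is therefore the disjoint union of the graph of $S\to C$ and a closed subscheme $R$. The special fibre of $R$ is empty, because $o$ is the only zero of $t$. Let $M\subset Y\times_kS$ be the complement of the preimage of $R$. Then $M_k=Y$.

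Let $\sigma:M\to P$ be given by $\xi=dg$. Since
$$dg-\lambda\theta=(g-\lambda)\theta,$$
the set $\sigma^{-1}(\Lambda)$ is the union of $\{g=\lambda\}\cong Y\times_CS$ and $W\times S$. It is proper over $S$, so Lemma 1 gives
$$\operatorname{sp}_t\deg\sigma^*\gamma=\deg\,(dg)^*\operatorname{sp}\gamma.\tag{4}$$

The support of $\sigma^*\gamma$ is the disjoint union of $X_K$ and $W_K$. We compute the two contributions.

* Near $X_K$, the form $dg$ vanishes nowhere, $\Omega_Y/dg=\Omega_{Y/C}$, and the section is $\frac{g-\lambda}{g}\,dg$. By (P2) its Euler class is $\langle g\rangle\operatorname{eu}(g-\lambda)\operatorname{eu}(\Omega_{Y/C},0)$. By (P1), (P3) and (P4), its degree is $\langle\lambda\rangle(-1)^n\chi(X_K)$.
* Near $W_K$, the function $g-\lambda$ is a unit, equal to $-\lambda$ on the support. The contribution is $\langle\lambda\rangle^dw$.

The right side of (4) is computed by Proposition 2 and (3). Thus
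$$(-1)^n\operatorname{sp}_t\chi(X_K)+w=\operatorname{ind}(dg)+\sum_{\emptyset\ne J\subset T}(-1)^{d-|J|}\langle N_J\rangle\chi(E_J).\tag{5}$$
Since $E_J$ is the disjoint union of the $E_I^\circ$ with $I\supset J$,
$$\sum_{\emptyset\ne J\subset T}(-1)^{|J|}\langle N_J\rangle\chi(E_J)=\sum_{I\ne\emptyset}\chi_c(E_I^\circ)\prod_{i\in I}\langle\!\langle N_i\rangle\!\rangle-\chi_c(Y_0).\tag{6}$$
Multiply (5) by $(-1)^n$ and substitute (6). ∎

We will use the following observation several times. A projective birational morphism onto a smooth variety that is an isomorphism outside a closed point $x$ is the blow-up of an ideal cosupported at $x$. Indeed, near $x$ it is the blow-up of some ideal, and we may divide that ideal by its divisorial part. Such a modification can therefore be transported along any isomorphism of completed local rings, without changing its fibre over $x$.

**Lemma 4.** $\operatorname{ind}(dg)-\operatorname{ind}(df)=(-1)^d\big(\chi_c(Y_0)-\chi_c(X_0)\big)$.

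*Proof.* Consider any proper birational morphism $\pi:Y\to X$ of smooth $k$-schemes of dimension $d$. Suppose it is an isomorphism outside a closed subset $Z\subset X$ that is proper over $k$. Let $q:Y\times_XT^*X\to T^*X$ be the projection. The class
$$q_*\operatorname{eu}(\Omega_Y,\pi^*\xi)-[T^*_XX]$$
is supported on the union of the zero section and $T^*X|_Z$, and it vanishes over $X\setminus Z$. By localization and (P1), it comes from a unique class supported on $T^*X|_Z$. By homotopy invariance, that class is the pullback of a unique $\rho\in A^d_Z(X,\omega_X)$. Uniqueness shows that $\rho$ commutes with étale base change on $X$.

Pull back along a 1-form $\alpha$ on $X$ with proper zero locus. Transversal base change gives
$$\operatorname{ind}(\pi^*\alpha)-\operatorname{ind}(\alpha)=\deg\rho.$$
So it suffices to prove
$$\deg\rho=(-1)^d\big(\chi_c(\pi^{-1}Z)-\chi_c(Z)\big).\tag{7}$$

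If $X$ is proper, take $\alpha=0$ and use (P4).

If $X$ has a smooth compactification, extend $\pi$ over it by the identity. Neither side of (7) changes. This covers $p=0$, by Nagata and Hironaka.

If $Z$ is finite, we may treat one point $x$ at a time. Since $k(x)/k$ is separable, $(X,x)$ and $(\mathbb P^d_{k(x)},0)$ have a common Nisnevich neighbourhood. Transport $\pi$ to $\mathbb P^d_{k(x)}$. Again neither side of (7) changes, and we are in the proper case. ∎

Substituting Lemma 4 into Proposition 3 gives $\Delta=(-1)^n\mu-\varepsilon$. This proves Theorem A. ∎

In the tame case, (6) and inclusion–exclusion give an expression involving only smooth proper varieties:
$$\varepsilon=\sum_{J\ne\emptyset}(-1)^{|J|-1}\big(1-\langle N_J\rangle\big)\chi(E_J).\tag{8}$$
Since $(1-\langle N\rangle)H=0$, the odd-dimensional $E_J$ contribute nothing.

## 5. The counterexample: proof of Theorem B(2)

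Put $q=x^2-my^2$ and
$$f=q+z^3+x^3+2y^3.$$
Let $X\subset\mathbb P^3\times\mathbb A^1$ be the closure of $\{f=t\}$. It is smooth over $\mathbb A^1$ along the plane at infinity, because the cubic $x^3+2y^3+z^3$ is nonsingular.

The function $f$ has four critical points, with values $0$, $4/27$, $-m^3/27$ and $(4-m^3)/27$. The last three are nonzero, and we remove them from the base. Only the origin remains. In the coordinates $x\sqrt{1+x}$, $y\sqrt{1-2y/m}$, $z$, the function becomes $q+z^3$. Thus $\mu=H$.

We resolve $q+z^3$ by three blow-ups. Let $E_0$ denote the strict transform.

1. Blow up the origin. This gives $E_1$ with $N_1=2$. The total transform has simple normal crossings except at one point, where its equation is $z^2(q+z)$.
2. Blow up that point. This gives $E_2\cong\mathbb P^2$ with $N_2=3$. Both $E_0$ and $E_1$ meet $E_2$ in the same line. In the $x$-chart the equation is $x^3z^2\big(x\,q(1,y)+z\big)$ and the line is $x=z=0$. The $y$-chart is similar.
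3. Blow up this line. This gives a ruled surface $E_3$ with $N_3=6$. The two new charts have equations $x^6z^2\big(q(1,y)+z\big)$ and $z^6x^3\big(x\,q(1,y)+1\big)$, which have simple normal crossings.

Now apply (8). The component $E_0$ has multiplicity 1. The ruled surfaces $E_1$ and $E_3$, and all the double curves, have hyperbolic $\chi$. None of these contribute.

We have $\chi(E_2)=1+H$. The only triple intersection is
$$E_0\cap E_1\cap E_3=\operatorname{Spec}\mathbb Q[s]/(s^2-m),$$
with $N_J=12$ and $\chi=\langle2\rangle+\langle2m\rangle$, its trace form. Therefore
$$\varepsilon=(1-\langle3\rangle)(1+\langle2\rangle+\langle2m\rangle)=\langle2m\rangle-\langle6m\rangle,$$
where we used $1+\langle2\rangle=\langle3\rangle+\langle6\rangle$. This gives the stated value of $\Delta$.

Let $m$ be a prime congruent to $\pm5$ modulo 12. The second residue of $\Delta$ at $m$ is $\langle6\rangle-\langle2\rangle\in W(\mathbb F_m)$. It is nonzero, because 3 is not a square modulo $m$. The second residues at all other primes greater than 3 vanish. So these values of $\Delta$ are pairwise distinct. None equals the value $H+\langle3\rangle-1$ that (1) predicts for the type $(3,3,2;6)$. ∎

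In this type the weights divide the degree but are not pairwise coprime. The same point also has type $(1,2,1;3)$, since over $\bar{\mathbb Q}$ it is $xy+z^3$. Those weights are pairwise coprime but do not all divide the degree, and (1) fails for them too. So neither condition on the weights can be dropped from Theorem B(1).

## 6. Proof of Theorem B(1)

Fix a critical point $x$ of type $(a;e)$. Put $k'=k(x)$ and $b_i=e/a_i$. Order the weights so that $a_1>\dots>a_r>1$ and $a_i=1$ for $i>r$. The map $X_{k'}\to X$ is a Nisnevich neighbourhood of $x$. Let $R$ be its local ring at the corresponding rational point.

### Step 1: coordinates over $k'$

For $i\le r$, the polynomial $F$ contains the monomial $x_i^{b_i}$. Indeed, $dF$ does not vanish on the $x_i$-axis, so $F$ contains a monomial $x_i^l$ or $x_i^lx_j$ with $j\ne i$. The latter would force $a_i\mid a_j$.

We show by a maximal contact argument that the coordinates can be chosen in $R$. Suppose $s\le r$ and $x_1,\dots,x_{s-1}\in R$. Let $\bar f$ be the image of $f$ in $\bar R=R/(x_1,\dots,x_{s-1})$. The remaining variables other than $x_s$ have weight less than $a_s$. So the term of $\bar f$ of lowest ordinary degree is a nonzero multiple of $x_s^{b_s}$.

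Choose coordinates in $\bar R$, and let $z$ be one that occurs in the linear part of $x_s$. Let $y\in\bar R$ be the $(b_s-1)$-st Hasse derivative of $\bar f$ with respect to $z$. Since $b_s\ne0$ in $k$, the linear part of $y$ is a nonzero multiple of that of $x_s$.

A differential operator of order $b_s-1$ on $\bar R$ lowers weighted order by at most $(b_s-1)a_s$. So $y$ has weighted order at least $a_s$. The same holds for any lift of $y$ to $R$, because $x_1,\dots,x_{s-1}$ have larger weights. Replacing $x_s$ by such a lift does not change the weight filtration.

Finally, replace the coordinates of weight 1 by any elements of $R$ that complete $x_1,\dots,x_r$ to a coordinate system. Now $F\in k'[x_1,\dots,x_d]$.

### Step 2: $\mu_x$ equals the Scheja–Storch class $\mu(F)$

Compare [Az1, §6]. The $\partial_iF$ form a regular sequence. So for the weight filtration, the Jacobian algebras satisfy $\operatorname{gr}J(f)=J(F)$, with top degree $s=\sum(e-2a_i)$.

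Write $\partial_if=\sum_jh_{ij}x_j$ with $h_{ij}$ of weighted order at least $e-a_i-a_j$. Then the Scheja–Storch element $\det(h_{ij})$ has weighted order at least $s$, and its part of weight $s$ is the Scheja–Storch element of $F$.

The subspace $J(f)^{>s/2}$ is totally isotropic. Its orthogonal contains $J(f)^{\ge s/2}$, and equals it by a dimension count. Hence both forms are Witt equivalent to the form on $J(F)_{s/2}$, which is zero if $s$ is odd. They have the same rank, so they are equal in $GW(k')$.

### Step 3: a resolution

Let $B\to\mathbb A^d$ be the weighted blow-up with weights $a$. Its exceptional divisor is $\mathbb P(a)$. Since the weights are pairwise coprime, the only singular points of $B$ are the coordinate points $q_1,\dots,q_r$ of $\mathbb P(a)$.

Fix a projective toric resolution $\widetilde B\to B$ that is an isomorphism away from these points. Let $D_v$ be its toric divisors over the origin, indexed by primitive vectors $v$. Transport $\widetilde B\to\mathbb A^d$ to $X$ using the coordinates of Step 1.

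Away from the $q_i$, the variety $B$ is a free $\mathbb G_m$-quotient of an open subset of the space with coordinates $(\tau,y_1,\dots,y_d)$, where $x_j=\tau^{a_j}y_j$. There
$$f=\tau^e\big(F(y)+\tau(\cdots)\big).$$
So the divisor of $f$ is $eD_a+E_0$, where $E_0$ is the strict transform. The two components are smooth and meet transversally in $V=\{F=0\}\subset\mathbb P(a)$.

Near $q_i$, any monomial of weight at least $e$, divided by $x_i^{b_i}$, is regular. The quotient vanishes at $q_i$ unless it equals 1. By Step 1, $f$ is therefore a unit times $x_i^{b_i}$. So $E_0$ avoids the fibre over $q_i$, and a divisor $D_v$ over $q_i$ has multiplicity $b_iv_i$, independently of $f$. Doing this at every critical point gives a log resolution.

Some of these multiplicities may be divisible by $p$, but we still have $w=0$. Indeed, zeros of $dg/g$ could only lie over the $q_i$. The toric vector field $\delta=\sum a_jx_j\partial_j$ lifts to the resolution, and $\delta f-ef$ has weighted order greater than $e$. So $(dg/g)(\delta)$ takes the value $e\ne0$ at every point over $q_i$.

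The strata inside $E_0$ contribute nothing to $\varepsilon$, because $\langle\!\langle1\rangle\!\rangle=0$. The other strata are those of $\bigcup D_v$, except that $V$ is removed from the open stratum of $D_a$. Hence
$$\varepsilon=\sum_x\operatorname{Tr}_{k(x)/k}\varepsilon_x,\qquad\varepsilon_x=\kappa-(1-\langle e\rangle)\chi(V),\tag{9}$$
where $\kappa\in GW(k')$ is the sum formed from the strata of $\bigcup D_v$. It does not depend on $f$.

### Step 4: the constant

As in [Az1], we compare with the cone degeneration over $k'$,
$$X_F=\{F=tz^e\}\subset\mathbb P(a,1)\times\mathbb A^1.$$
By Step 1 it avoids the singular points of $\mathbb P(a,1)$. It is smooth over $\mathbb A^1$ along $z=0$, and its part $z\neq0$ is $\mathbb A^d$ with $t=F$. So Theorem A applies to it. Steps 2 and 3 give
$$\Delta(X_F)=(-1)^n\mu_x-\varepsilon_x,\qquad\text{and hence}\qquad\Delta=\sum_x\operatorname{Tr}_{k(x)/k}\Delta(X_F).\tag{10}$$

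If $n$ is even, then $\chi(V)\in\mathbb ZH$, and (9) gives $\Delta(X_F)=\mu_x-\kappa$.

If $n$ is odd, the generic fibre of $X_F$ and the strict transform $E_0$ have hyperbolic $\chi$. Since $E_0$ is obtained from the special fibre by replacing the vertex with $V$, we get $\Delta(X_F)\equiv\chi(V)-1$ modulo $\mathbb ZH$. Comparing with (9) and (10),
$$\langle e\rangle\chi(V)\equiv1-\kappa-\mu_x\pmod{\mathbb ZH}.$$
Multiply by $\langle e\rangle-1$, which kills $H$, and substitute into (9). This gives
$$\Delta(X_F)=-\langle e\rangle\mu_x+\langle e\rangle(1-\kappa)-1.$$

In both cases,
$$\Delta(X_F)=(-\langle e\rangle)^n\mu(F)+\kappa',$$
with $\kappa'$ independent of $F$.

Take $F=\sum x_i^{b_i}$. Then $V$ and the generic fibre of $X_F$ are smooth, and so are the Fermat hypersurfaces covering them. For this degeneration, (1) is proved in [LPS, §5] whenever $2e\neq0$ in $k'$. Therefore $\kappa'=\langle e\,a_1\cdots a_d\rangle-1$, and (10) proves the theorem. ∎

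## 7. The motivic Milnor fibre

Let $p=0$. Let $x$ be a rational isolated critical point of a function $f$ on a smooth variety of dimension $n+1$, with $f(x)=0$. Near $x$, choose a projective embedded resolution $\pi$ that is an isomorphism away from $x$, and put
$$\varepsilon_x=\sum_{I\neq\emptyset}\chi_c\big(E_I^\circ\cap\pi^{-1}(x)\big)\prod_{i\in I}\langle\!\langle N_i\rangle\!\rangle.$$
Let $\mathcal S_{f,x}\in K_0(\mathrm{Var}_k)[\mathbb L^{-1}]$ be the Denef–Loeser motivic Milnor fibre.

**Corollary D.**

1. $\chi_c(\mathcal S_{f,x})=1+(-1)^n\mu_x-\varepsilon_x$.
2. *If $k\subset\mathbb C$, then $\det\varepsilon_x=\prod_{\zeta\ne1}(1-\zeta)$ in $k^\times/k^{\times2}$. Here $\zeta$ runs, with multiplicity, over the eigenvalues of the monodromy on the vanishing cohomology.*

*Proof.* (1) All terms depend only on the formal germ of $f$ with its resolution. By finite determinacy, we may take $f$ to be a polynomial on $\mathbb A^d$ and add a general form of large degree. By Bertini, the closure of $\{f=t\}$ in $\mathbb P^d\times\mathbb A^1$ is then, near $t=0$, a degeneration as in §1 whose only critical point is $x$.

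For such a family, $\operatorname{sp}_t\chi(X_K)$ is the Euler characteristic of Ayoub's nearby cycles [LPS, §8]. Their class is that of the Denef–Loeser nearby fibre [AIS, Theorem 8.6], which here is $[X_0\setminus x]+\mathcal S_{f,x}$. So $\Delta=\chi_c(\mathcal S_{f,x})-1$. Apply Theorem A.

(2) For $q\in GW(k)$ we have $\det(\langle\!\langle N\rangle\!\rangle q)=N^{\operatorname{rk}q}$. So $\det\varepsilon_x=\prod N_i^{\chi_i}$, where $\chi_i$ is the topological Euler characteristic of $E_i^\circ\cap\pi^{-1}(x)$.

For the monodromy $h$ on the vanishing cohomology, A'Campo's formula [AC] reads
$$(1-T)\det(1-Th)^{(-1)^n}=\prod_i(1-T^{N_i})^{\chi_i}.$$
Compare the leading coefficients of the expansions in powers of $1-T$. ∎
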